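\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]

\def\g{\mathfrak g}
\def\gl{\mathfrak{gl}}
\def\du{\mathfrak u}
\def\F{\mathcal F}
\def\bC{\mathbb C}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\bi{\mathbf i}
\def\oh{\tfrac12}
\def\ot{\otimes}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\ch{\operatorname{ch}}
\def\meno{\medbreak\noindent}

\title[Branching laws for $\gl(m|n)$]{Branching laws and Gelfand-Tsetlin bases for the general linear Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the branching problem from $\gl(m|n)$ to $\gl(m-1|n)$ for all finite dimensional irreducible modules. The restriction is a direct sum of indecomposable modules with irreducible socles and distinct central characters, indexed by an explicit refinement of the interlacing rule. For each summand we compute the composition factors, the endomorphism algebra, and the minimal polynomial of the Casimir operator, and we decide whether it is injective. As consequences we obtain a character formula without signs and the classification of the irreducible modules which have Gelfand-Tsetlin bases.

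\bigbreak\noindent {\sc 2020 Mathematics Subject Classifications:} 17B10, 17B35
\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

A finite dimensional irreducible module of $\gl(m)$ restricts to a multiplicity-free direct sum of irreducible modules of $\gl(m-1)$. The summands are given by the interlacing rule, and iteration produces the Gelfand-Tsetlin basis. In this article we find the corresponding law for the Lie superalgebra $\gl(m|n)$. Here restrictions need not be semisimple: already the adjoint module of $\mathfrak{sl}(2|1)$ contains a four dimensional indecomposable injective module of $\gl(1|1)$.

The problem has been studied since the 1980s, one family of modules at a time. Palev \cite{Pa89} constructed Gelfand-Tsetlin bases for the essentially typical modules, and the restriction from $\gl(n|1)$ to $\gl(n)$ was treated in \cite{GBH89}. Bases and branching rules for the covariant modules are given in \cite{SV10, Mo11, CPT15}. Futorny, Serganova, and Zhang \cite{FSZ21} extended the essentially typical and covariant constructions, and Gould and Zhang \cite{GZ24} found the branching rule for the unitary modules. These results describe semisimple restrictions. The character formulas of \cite{Se96, Br03, SZ07} determine the composition factors of any restriction in principle, but they are alternating sums and say nothing about submodules. To our knowledge, the structure of the restriction of a general irreducible module has remained open, as has the question of which irreducible modules have Gelfand-Tsetlin bases.

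Our main result is Theorem~\ref{Decomp}. Draw the weight diagram of a $\gl(m-1|n)$-weight $\mu$ beneath that of a $\gl(m|n)$-weight $\lambda$, offset by half a unit, and join the vertices labelled $\vee$ or $\wedge$ in consecutive pairs. A local condition on this picture decides whether $L(\lambda)$ contains the irreducible module of highest weight $\mu$. If it does, that module is the socle of an indecomposable summand, and all summands arise in this way. If $k$ of the pairs lie entirely in the lower row, then the largest Jordan block of the Casimir operator on the summand has size $k+1$. Theorem~\ref{Mult} gives all composition multiplicities, and Theorem~\ref{GT} shows that $L(\lambda)$ has a Gelfand-Tsetlin basis if and only if its diagram avoids one pattern. We do not compute matrix elements in these bases.

Our statements on the Casimir operator and on injective summands are modelled on the work of Conley and Grantcharov \cite{CG14} on differential operators acting on tensor densities. They filter such a module by means of the Pieri rule, locate the repeated infinitesimal characters, and then recognize injective submodules by showing that the Casimir operator is not semisimple on them. We realize the restriction of $L(\lambda)$ inside its tensor product with a module of densities on $\bC^{m-1|n}$, where the Pieri rule and repeated central characters also appear. In \cite{CG14} at most two factors of the filtration share a character. In our setting there may be $2^k$, and we must also pass from modules with standard filtrations to their irreducible quotients. Both difficulties are met by Proposition~\ref{Ordered}, which factors each block component of the tensor product into translation functors, taken in increasing order.

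Several other ingredients have precedents. Relations between restrictions and tensor products were used for $GL(n)$ in positive characteristic by Brundan and Kleshchev \cite{BK99}. The injectivity argument in Section~\ref{SP} is a version of Kato's criterion for spherical vectors \cite{Ka82}, ordered products of the kind used there appear in \cite{FG98}, and our handling of divided powers and dots follows \cite{CR08}. The diagrams are those of Brundan and Stroppel \cite{BS12}. The results of Section~\ref{CF} and the statement on socles in Lemma~\ref{Theta} are instances of their theory of projective functors \cite[Section~4]{BS10}; we include direct proofs. Finally, non-split restrictions of generalized Verma modules occur in \cite{KOSS15}, and the indecomposability in Theorem~\ref{Decomp} has a $p$-adic analog due to Chan \cite{Ch21}.

Section~\ref{Props} recalls what we need about $\gl(m|n)$, Section~\ref{Rows} defines our diagrams, and Section~\ref{MRs} contains the results. Section~\ref{TD} converts restriction into a tensor product, and Section~\ref{SP} factors it. Composition factors are computed in Section~\ref{CF}, the Casimir operator is analyzed in Section~\ref{Cas}, and the proofs are completed in Section~\ref{Proofs}.

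\section{Properties of $\gl(m|n)$} \label{Props}

We work over $\bC$, and $\bN$ denotes the non-negative integers. Fix $m \ge 1$ and $n \ge 0$. Let $V = \bC^{m|n}$ have basis $v_1, \ldots, v_{m+n}$, where the parity $\bar r$ of $v_r$ is $0$ for $r \le m$ and $1$ for $r > m$. Let $e_{rs}$ be the matrix units, and set
\begin{equation*}
   \g := \gl(m|n), \qquad
   \g' := \operatorname{Span} \{ e_{rs} : r, s > 1 \} \simeq \gl(m-1|n).
\end{equation*}
Objects attached to $\g'$ carry a prime. The Casimir operator of $\g$ is
\begin{equation*}
   \Omega := \sum_{r,s} (-1)^{\bar s} e_{rs} e_{sr}.
\end{equation*}
The unproven statements of this section may be found in \cite{Br03} and, in the form used here, in \cite{BS12}.

\subsection{The category $\F$}

Let $\F$ be the category of finite dimensional $\g$-modules on which the $e_{rr}$ act semisimply with integer eigenvalues, the $\lambda$-weight space having parity $\lambda_{m+1} + \cdots + \lambda_{m+n}$. By a {\em $\g$-weight\/} we mean a dominant integral weight:
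\begin{equation*}
   \lambda \in \bZ^{m+n}, \qquad
   \lambda_1 \ge \cdots \ge \lambda_m, \qquad
   \lambda_{m+1} \ge \cdots \ge \lambda_{m+n}.
\end{equation*}
Write $|\lambda|$ for the sum of its entries. The Kac module of highest weight $\lambda$ is $K(\lambda)$, its irreducible quotient is $L(\lambda)$, and the projective cover of $L(\lambda)$ is $P(\lambda)$. The last is also the injective envelope of $L(\lambda)$. The classes $[K(\lambda)]$ are linearly independent in the Grothendieck group, as are the classes $[P(\lambda)]$.

\subsection{Weight diagrams}

To a $\g$-weight $\lambda$ attach the sets
\begin{equation*}
   A := \{ \lambda_r + 1 - r : 1 \le r \le m \}, \qquad
   B := \{ s - m - \lambda_{m+s} : 1 \le s \le n \}.
\end{equation*}
We identify $\lambda$ with its {\em diagram,\/} in which the vertex $i \in \bZ$ is labelled $\times$ if it lies in $A$ only, $\circ$ if it lies in $B$ only, $\vee$ if it lies in both, and $\wedge$ if it lies in neither. Vertices labelled $\vee$ or $\wedge$ are {\em free.\/} The {\em core\/} of $\lambda$ is the function $\kappa$ on $\bZ$ equal to $1$ at each $\times$, to $-1$ at each $\circ$, and to $0$ elsewhere. It determines $|\lambda|$.

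Regard $\vee$ and $\wedge$ as opening and closing parentheses. Join each matched pair by a {\em cup\/} below the diagram, and draw a downward {\em ray\/} from each unmatched $\wedge$. Every $\vee$ is the left end of a cup.

\begin{prop} \label{Known}
\begin{enumerate}
\item[(i)] Two irreducible modules in $\F$ have the same central character if and only if their highest weights have the same core.

\item[(ii)] $[P(\lambda)] = \sum_\nu [K(\nu)]$, where $\nu$ runs over the diagrams obtained from $\lambda$ by exchanging the labels at the two ends of each cup in some subset of the cups.

\item[(iii)] $[K(\nu) : L(\lambda)]$ is the coefficient of $[K(\nu)]$ in this sum.
\end{enumerate}
\end{prop}

Thus each $M \in \F$ is the direct sum of its {\em block components\/} $M^\kappa$, indexed by cores. If $\lambda$ has $d$ cups, then
\begin{equation} \label{PL}
   [P(\lambda) : L(\lambda)] = 2^d.
\end{equation}
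If $d = 0$, then $\lambda$ is {\em typical\/} and $P(\lambda) = K(\lambda) = L(\lambda)$.

\subsection{Translation functors}

Let $x$ be the action of $\sum_{r,s} (-1)^{\bar s} e_{rs} \ot e_{sr}$ on $M \ot V$. Its eigenvalues are integers, and its generalized $i$-eigenspace is denoted by $F_i M$. The functor $F_i$ is exact and has an exact two-sided adjoint $E_i$. Both preserve projectives.

On the classes of Kac modules, $F_i$ acts as $f_i^A + f_i^B$. Here $f_i^A$ moves an element of $A$ from $i$ to $i+1$, and $f_i^B$ moves an element of $B$ from $i+1$ to $i$. Each gives zero if its source is empty or its target is occupied. The functor $E_i$ acts by the transposed matrix. In terms of the labels at $i$ and $i+1$, with $\diamond$ standing for either $\vee$ or $\wedge$, the non-zero values of $F_i$ are
\begin{equation} \label{Moves}
\begin{array}{ll}
   (\times, \diamond) \mapsto (\diamond, \times), \qquad &
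   (\times, \circ) \mapsto (\vee, \wedge) + (\wedge, \vee), \\[4pt]
   (\diamond, \circ) \mapsto (\circ, \diamond), &
   (\vee, \wedge) \mapsto (\circ, \times), \quad (\wedge, \vee) \mapsto (\circ, \times).
\end{array}
\end{equation}
In particular, $F_i$ adds $\delta_{i+1} - \delta_i$ to the core, where $\delta_i$ is the indicator function of $i$. Hence $F_i^3 = 0$.

On $Y := M \ot V^{\ot N}$, let $x_l$ be the operator $x$ belonging to the $l^{\rm th}$ factor $V$, and let $s_l$ be the graded flip of the $l^{\rm th}$ and $(l+1)^{\rm st}$ factors $V$. These are $\g$-endomorphisms. The $x_l$ commute with each other, $s_l$ commutes with $x_j$ for $j \ne l, l+1$, and
\begin{equation} \label{Hecke}
   s_l x_{l+1} = x_l s_l + 1, \qquad
   \Omega|_Y = \Omega|_M \ot 1 + N(m-n) + 2(x_1 + \cdots + x_N).
\end{equation}
For $\bi \in \bZ^N$, the joint generalized eigenspace $Y_\bi$ of the $x_l$ is $F_{i_N} \cdots F_{i_1} M$. If $i_l = i_{l+1}$, then $s_l$ preserves $Y_\bi$ and commutes with the projection onto it. Let $F_i^{(2)} M$ be the space of invariants of the flip in $F_i^2 M$. Put $F_i^{(0)} := 1$, $F_i^{(1)} := F_i$, and $F_i^{(c)} := 0$ for $c > 2$.

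\begin{lemma} \label{Phi}
Set $d_l := x_{l+1} - x_l$ and $\phi_l := d_l s_l - 1$.
\begin{enumerate}
\item[(i)] $\phi_l x_l = x_{l+1} \phi_l$, $\phi_l x_{l+1} = x_l \phi_l$, and $\phi_l^2 = 1 - d_l^2$. In particular, $\phi_l$ maps $Y_\bi$ to $Y_{s_l \bi}$.

\item[(ii)] For $|i - j| > 1$ there is an isomorphism $F_i F_j \simeq F_j F_i$ exchanging the two operators $x$.

\item[(iii)] $F_i^2 \simeq F_i^{(2)} \oplus F_i^{(2)}$.
\end{enumerate}
\end{lemma}

\meno {\it Proof.\/}
Part~(i) follows from~(\ref{Hecke}), which also gives $s_l d_l + d_l s_l = 2$. In~(ii), $1 - d_l^2$ is invertible, so $\phi_l$ is the required isomorphism. For~(iii), note that $d_1$ is nilpotent on $F_i^2 M$. If $s_1 v = \pm v$, then $(1 \mp s_1) d_1 v = 2(d_1 \mp 1) v$. This gives natural injections in both directions between the two eigenspaces of $s_1$. $\Box$

\section{Two-row diagrams} \label{Rows}

Consider an {\em upper row\/} $\lambda$ with vertices $\bZ$ and a {\em lower row\/} $\mu$ with vertices $\bZ + \oh$. Each is labelled by $\times, \circ, \vee, \wedge$, with almost all labels $\wedge$. Let $\kappa$ and $\kappa'$ be their cores. Define integers $\alpha_i$ and $c_i$, which vanish for $i \ll 0$, by
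\begin{equation} \label{Heights}
   \alpha_i = c_{i-1} + \kappa(i), \qquad
   c_i = \alpha_i - \kappa'(i + \oh).
\end{equation}
The pair of cores is {\em admissible\/} if $\alpha_i \le 1$ and $c_i \ge 0$ for all $i$. In that case $\alpha_i \in \{-1, 0, 1\}$ and $c_i \in \{0, 1, 2\}$.

Given an admissible pair, {\em shade\/} the interval $[i, i + \oh]$ if $\alpha_i = 0$, and shade $[i + \oh, i + 1]$ if $c_i = 1$. The following lemma is read off from~(\ref{Heights}).

\begin{lemma} \label{Shade}
Of the two intervals adjacent to a vertex of either row, exactly one is shaded if the vertex is free, neither is shaded if it is an $\times$, and both or neither are shaded if it is a $\circ$.
\end{lemma}

Call the connected components of the shaded set {\em strands.\/} By the lemma, the ends of a strand are free vertices, and all vertices in its interior are labelled $\circ$. Equivalently, list the free vertices of both rows together in increasing order, and join them in consecutive pairs, so that $i$ is joined to $i + \oh$ for $i \ll 0$. A strand is an {\em upper arc,\/} a {\em lower arc,\/} or a {\em through strand,\/} according as it has two, no, or one end in the upper row. We draw strands as disjoint curves between the rows.

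\meno {\bf Definition.} {\em
Write $\mu \prec \lambda$ if the cores are admissible, each through strand joins equal labels, and each arc has $\vee$ at its left end and $\wedge$ at its right end. Let $k(\lambda, \mu)$ be the number of lower arcs.}

\medbreak
Observe that if $\mu \prec \lambda$, then $\mu$ is determined by $\lambda$ and $\kappa'$. Moreover, each upper arc is a cup of $\lambda$, and each lower arc is a cup of $\mu$.

\meno {\bf Definition.} {\em
Let $\nu$ be any lower row. If the cores of $\lambda$ and $\nu$ are admissible, attach the cups and rays of $\nu$ to the strands. Suppose that none of the resulting curves contains two rays, and that the curves with two ends in the upper row join exactly the same pairs as the cups of $\lambda$. Then set $b(\lambda, \nu) := 2^\ell$, where $\ell$ is the number of closed curves. In all other cases set $b(\lambda, \nu) := 0$.}

\medbreak
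In our main results the upper row is a $\g$-weight and the lower row is a $\g'$-weight $\mu = (\mu_2, \ldots, \mu_{m+n})$. We place the diagram of $\mu$ half a unit to the left of its usual position, so that it is drawn from the sets
\begin{equation*}
   \{ \mu_r + \tfrac32 - r : 2 \le r \le m \}, \qquad
   \{ s - m + \oh - \mu_{m+s} : 1 \le s \le n \}.
\end{equation*}
In this situation $\alpha_i = c_i = 1$ for $i \gg 0$.

For example, take $\g = \gl(2|1)$, $\lambda = (1, 0 \,|\, {-1})$, and $\mu = (0 \,|\, 0)$:
\begin{equation*}
\begin{array}{c|ccccccccc}
   & -2 & -\frac32 & -1 & -\frac12 & 0 & \frac12 & 1 & \frac32 & 2 \\[2pt] \hline
   \lambda & \wedge & & \times & & \circ & & \times & & \wedge \\
   \mu & & \wedge & & \vee & & \wedge & & \wedge &
\end{array}
\end{equation*}
The strands shown are $[-2, -\frac32]$, $[-\oh, \oh]$, and $[\frac32, 2]$. The middle one is a lower arc, so $\mu \prec \lambda$, $k(\lambda, \mu) = 1$, and $b(\lambda, \mu) = 2$.

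\section{Main results} \label{MRs}

Fix a $\g$-weight $\lambda$. In this section $\mu$ and $\nu$ denote $\g'$-weights.

\subsection{The $\g'$-decomposition of $L(\lambda)$}

For $\mu \prec \lambda$, let $R(\lambda, \mu)$ be the block component of $L(\lambda)|_{\g'}$ whose core is that of $\mu$. The element $e_{11}$ acts on it by $|\lambda| - |\mu|$.

\begin{thm} \label{Decomp}
$L(\lambda)|_{\g'} = \bigoplus_{\mu \prec \lambda} R(\lambda, \mu)$. For $\mu \prec \lambda$, set $k := k(\lambda, \mu)$.
\begin{enumerate}
\item[(i)] The socle and the head of $R(\lambda, \mu)$ are both $L'(\mu)$. In particular, it is indecomposable. It is irreducible if and only if $k = 0$.

\item[(ii)] $\End_{\g'} R(\lambda, \mu) \simeq \bC[y_1, \ldots, y_k] / (y_1^2, \ldots, y_k^2)$.

\item[(iii)] The minimal polynomial of $\Omega'$ on $R(\lambda, \mu)$ is $(T - \omega)^{k+1}$, where $\omega$ is its eigenvalue on $L'(\mu)$.

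\item[(iv)] $R(\lambda, \mu)$ is injective if and only if $k$ is the number of cups of $\mu$.
\end{enumerate}
\end{thm}

\begin{thm} \label{Mult}
$[L(\lambda)|_{\g'} : L'(\nu)] = b(\lambda, \nu)$ for all $\nu$.
\end{thm}

Applying this theorem $m$ times gives a character formula with positive terms. We use the variable $z_r$ for $e_{rr}$, and $s_\nu$ for the character of the irreducible $\gl(n)$-module of highest weight $\nu$.

\begin{cor} \label{Char}
Sum over all sequences $\lambda = \nu^m, \nu^{m-1}, \ldots, \nu^0$ in which $\nu^j$ is a $\gl(j|n)$-weight. Then
\begin{equation*}
   \ch L(\lambda) = \sum s_{\nu^0}(z_{m+1}, \ldots, z_{m+n})
   \prod_{j=1}^m b(\nu^j, \nu^{j-1}) \, z_{m+1-j}^{|\nu^j| - |\nu^{j-1}|}.
\end{equation*}
\end{cor}

The example of Section~\ref{Rows} produces the injective module mentioned in the introduction. For a larger one, take the weight $\lambda = (2, 1, 0 \,|\, {-1}, -2)$ of $\gl(3|2)$, with diagram ${\times} {\circ} {\times} {\circ} {\times}$, and $\mu = (1, 0 \,|\, 0, -1)$, with diagram ${\vee} {\wedge} {\vee} {\wedge}$. Then $k = 2$ and $R(\lambda, \mu) \simeq P'(\mu)$, and $\Omega'$ has a Jordan block of size~3.

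\begin{remark}
Any finite dimensional irreducible $\g$-module is either a twist of a module in $\F$ by a character and a parity shift, or has $\lambda_m + \lambda_{m+1} \notin \bZ$. In the second case it is essentially typical, and its restrictions are semisimple and known \cite{Pa89}.
\end{remark}

\begin{remark} \label{Swap}
There is an isomorphism $\gl(m|n) \simeq \gl(n|m)$ which preserves upper triangular matrices and sends $e_{rr}$ to $-e_{r^* r^*}$, where $r^* = m + n + 1 - r$. It exchanges $A$ and $B$, up to a common translation. Thus our results apply to $\gl(m|n-1)$ after exchanging $\times$ and $\circ$.
\end{remark}

\subsection{Gelfand-Tsetlin bases}

An {\em $A$-piece\/} of a diagram is an $\times$ or a cup. A {\em $B$-piece\/} is a $\circ$ or a cup. We regard pieces as closed intervals of the real line. A $B$-piece is {\em flanked\/} if there is an $A$-piece entirely to its left and an $A$-piece entirely to its right.

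\begin{thm} \label{SS}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $L(\lambda)|_{\g'}$ is semisimple.
\item[(ii)] $\Omega'$ acts semisimply on $L(\lambda)$.
\item[(iii)] No $\circ$ of $\lambda$ is flanked.
\end{enumerate}
\end{thm}

For $1 \le j \le m+n$, let $\g^j$ be the span of the $e_{rs}$ with $r, s \ge j$. A {\em Gelfand-Tsetlin basis\/} is a basis of joint eigenvectors of the centers of all the $U(\g^j)$, with pairwise distinct joint eigenvalues.

\begin{thm} \label{GT}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $L(\lambda)$ has a Gelfand-Tsetlin basis.
\item[(ii)] The Casimir operator of each $\g^j$ acts semisimply on $L(\lambda)$.
\item[(iii)] No $B$-piece of $\lambda$ is flanked.
\end{enumerate}
When they hold, the basis is indexed by the chains $\nu^0 \prec \cdots \prec \nu^m = \lambda$, each paired with a classical Gelfand-Tsetlin pattern with top row $\nu^0$.
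\end{thm}

For typical $\lambda$, condition~(iii) says that no $\circ$ lies between two vertices labelled $\times$. Up to Remark~\ref{Swap}, this is Palev's essential typicality. Condition~(iii) also holds, for instance, for every $\gl(2|2)$-weight with two cups. The adjoint module of $\mathfrak{sl}(3|1)$ has diagram ${\times} {\vee} {\wedge} {\times}$. It is semisimple over $\gl(2|1)$, but it has no Gelfand-Tsetlin basis for our chain.

\section{Tensor densities} \label{TD}

Let $\du$ be the span of the $e_{1r}$ with $r > 1$. For any $X \in \F$, write $X^\du$ for its $\du$-invariants and $X_{(p)}$ for the $p$-eigenspace of $e_{11}$. Both are $\g'$-modules.

\begin{lemma} \label{Eval}
For $M \in \F$ and all large $N$, $(M \ot S^N V)^\du \simeq M|_{\g'}$.
\end{lemma}

\meno {\it Proof.\/}
Let $\bC[t]$ be the free supercommutative algebra on $t_2, \ldots, t_{m+n}$, where $t_r$ has parity $\bar r$. Substituting $1$ for $v_1$ and $t_r$ for $v_r$ identifies $S^N V$ with the polynomials of degree at most $N$. This is a submodule of a module of tensor densities: for $r, s > 1$, $e_{1r}$ acts as $\partial_r := \partial / \partial t_r$, and $e_{rs}$ acts as $t_r \partial_s$.

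On $\bC[t] \ot M$, the element $e_{1r}$ acts as $\partial_r + e_{1r}$. The even operator $D := \sum_{r > 1} t_r e_{1r}$ is nilpotent, because $\du$ raises the eigenvalues of $e_{11}$ on $M$. It commutes with the $e_{1r}$, and $[\partial_r, D] = e_{1r}$. Hence
\begin{equation*}
   (\partial_r + e_{1r}) e^{-D} = e^{-D} \partial_r.
\end{equation*}
So the $\du$-invariants are $e^{-D}(1 \ot M)$. They have bounded degree, and evaluation at $t = 0$ maps them $\g'$-isomorphically onto $M$. $\Box$

\medbreak
Given a $\g'$-weight $\nu$ with core $\kappa'$ and a large integer $p$, write $(p, \nu)$ for the $\g$-weight $(p, \nu_2, \ldots, \nu_{m+n})$. Its diagram is obtained from the lower row $\nu$ by moving it half a unit to the left and placing an $\times$ at $p$. Denote its core by $\kappa'_p$.

We use the standard facts that $p$ is the largest eigenvalue of $e_{11}$ on $K(p, \nu)$, and that
\begin{equation} \label{Tops}
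   K(p, \nu)_{(p)} \simeq K'(\nu), \qquad
   L(p, \nu)^\du = L(p, \nu)_{(p)} \simeq L'(\nu).
\end{equation}

\begin{prop} \label{Transfer}
Fix $\lambda$ and the core $\kappa'$ of a $\g'$-weight $\nu_0$. For large $p$, set
\begin{equation*}
   N := p + |\nu_0| - |\lambda|, \qquad
   X := \bigl( L(\lambda) \ot S^N V \bigr)^{\kappa'_p}.
\end{equation*}
\begin{enumerate}
\item[(i)] Each composition factor of $X$ is of the form $L(p, \nu)$, where $\nu$ has core $\kappa'$ and is bounded independently of $p$.

\item[(ii)] $X_{(p)}$ is isomorphic to the $\kappa'$-component of $L(\lambda)|_{\g'}$.

\item[(iii)] $Z \mapsto Z_{(p)}$ is an isomorphism from the lattice of $\g$-submodules of $X$ to the lattice of $\g'$-submodules of $X_{(p)}$.

\item[(iv)] $\Omega - \Omega'$ acts on $X_{(p)}$ by a scalar.
\end{enumerate}
\end{prop}

\meno {\it Proof.\/}
Under the even part of $\g$,
\begin{equation} \label{SN}
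   S^N V \simeq \bigoplus_{j=0}^n S^{N-j} \bC^m \ot \Lambda^j \bC^n.
\end{equation}
A highest weight of a tensor product is a highest weight of one factor plus a weight of the other. Hence there is a constant $C$, independent of $N$, such that every composition factor $L(q, \nu)$ of $L(\lambda) \ot S^N V$ has $|q - N| \le C$ and all $|\nu_r| \le C$. For large $N$, therefore, $q$ is the position of the rightmost $\times$, and the core of $(q, \nu)$ determines both $q$ and the core of $\nu$. This gives~(i).

It follows from~(\ref{Tops}) that the $\du$-invariants of each block component form its top $e_{11}$-eigenspace, and that they lie in a single $\g'$-block. Since $q + |\nu| = |\lambda| + N$, only $X$ contributes to the block $\kappa'$. Now Lemma~\ref{Eval} gives~(ii).

A $\g'$-submodule $Z'$ of $X_{(p)}$ is killed by $\du$, so $(U(\g) Z')_{(p)} = Z'$. Conversely, let $Z$ be a $\g$-submodule. The quotient $Z / U(\g) Z_{(p)}$ has zero $p$-eigenspace, so it vanishes by~(i). This proves~(iii).

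Finally, on $\du$-invariant vectors,
\begin{equation*}
   \Omega - \Omega' = e_{11}^2 + (m - 1 - n) e_{11} - \sum_{r > 1} e_{rr}.
\end{equation*}
The right side is a scalar on $X_{(p)}$. $\Box$

\section{Symmetric powers} \label{SP}

Let $c = (c_i)_{i \in \bZ}$ be a finitely supported sequence in $\bN$, and put $|c| := \sum_i c_i$. Define the {\em ordered monomial\/}
\begin{equation*}
   F^c := \cdots F_{i+1}^{(c_{i+1})} F_i^{(c_i)} F_{i-1}^{(c_{i-1})} \cdots,
\end{equation*}
in which smaller indices act first. It adds $\sum_i c_i (\delta_{i+1} - \delta_i)$ to the core. Thus distinct ordered monomials carry a given block into distinct blocks.

\begin{prop} \label{Ordered}
For $M \in \F$ there is a natural isomorphism
\begin{equation*}
   M \ot S^N V \simeq \bigoplus_{|c| = N} F^c M.
\end{equation*}
\end{prop}

\meno {\it Proof.\/}
Regard the left side as the space of vectors $v \in M \ot V^{\ot N}$ fixed by all $s_l$. Write $v_\bi$ for the component of $v$ in $Y_\bi$. If $\bi$ is weakly increasing and contains each $i$ exactly $c_i$ times, then $v_\bi$ lies in $F^c M$. Let $\iota$ send $v$ to the collection of these components. It is a natural $\g$-map.

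Since $s_l v = v$, we have $\phi_l v = (d_l - 1) v$. By Lemma~\ref{Phi}(i), for every $\bi$,
\begin{equation*}
   \phi_l v_\bi = (d_l - 1) v_{s_l \bi}.
\end{equation*}
If $i_l < i_{l+1}$, then the eigenvalue of $d_l$ on $Y_{s_l \bi}$ is negative, so $d_l - 1$ is invertible there. In this case $v_\bi = 0$ implies $v_{s_l \bi} = 0$. Every sequence is reached from its weakly increasing rearrangement by such transpositions. Hence $\iota$ is injective.

Next take $M = K(\lambda)$. By~(\ref{SN}) and the Pieri rules, $[M \ot S^N V]$ is the multiplicity-free sum of the $[K(\nu)]$ such that $|\nu| = |\lambda| + N$, the first $m$ entries of $\nu$ exceed those of $\lambda$ by a horizontal strip, and the last $n$ do so by a vertical strip.

On the other side, $f_i^A$ and $f_i^B$ have square zero, and each $f_i^A$ commutes with each $f_j^B$. By Lemma~\ref{Phi}(iii), $\sum_c F^c$ therefore acts on the classes of Kac modules as
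\begin{equation*}
   \bigl( \cdots (1 + f_{i+1}^A)(1 + f_i^A) \cdots \bigr)
   \bigl( \cdots (1 + f_{i+1}^B)(1 + f_i^B) \cdots \bigr).
\end{equation*}
The first product moves each element of $A$ any distance to the right, stopping short of the original position of the next element. The second moves each element of $B$ at most one step to the left, keeping the elements distinct. Each outcome occurs once. These are exactly the horizontal and vertical strips, so $\iota$ is bijective on Kac modules.

Both sides are exact in $M$. Hence $\iota$ is surjective on the quotients $L(\lambda)$, and so it is bijective on all of $\F$. $\Box$

\section{Composition factors} \label{CF}

In this section and the next, both rows of our diagrams are $\g$-weights. Fix a core $\kappa$ and a sequence $c$, and set
\begin{equation*}
   \chi := \kappa + \sum_i c_i (\delta_{i+1} - \delta_i).
\end{equation*}
We draw a weight of core $\chi$ as a lower row by placing its $i^{\rm th}$ label at $i + \oh$. Then the integers $c_i$ defined by~(\ref{Heights}) are the given ones.

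\begin{lemma} \label{Kac}
Let $\lambda$ have core $\kappa$. Then $F^c K(\lambda) = 0$ unless $\chi$ takes values in $\{0, \pm 1\}$ and the pair $(\kappa, \chi)$ is admissible. In the admissible case, $[F^c K(\lambda)] = \sum_\nu [K(\nu)]$. The sum is over all lower rows $\nu$ of core $\chi$ such that through strands join equal labels and arcs join opposite labels.
\end{lemma}

\meno {\it Proof.\/}
Apply the factors of $F^c$ in order. Just before $F_i^{(c_i)}$ acts, the vertices to the left of $i$ have their final labels, those to the right have their original labels, and the core has value $\alpha_i$ at $i$. Cores take values in $\{0, \pm 1\}$, so the first statement follows.

Represent each factor by a picture with its input above and its output below. Free vertices not at $i$ or $i+1$ carry vertical lines, as do all free vertices if $c_i = 0$. If $c_i = 1$, one curve passes between the positions $i$ and $i+1$, joining the two free vertices involved in~(\ref{Moves}). If $c_i = 2$, the only move is $(\times, \circ) \mapsto (\circ, \times)$, with coefficient~1 and no curve. Read $\vee$ as ``down'' and $\wedge$ as ``up''. Then~(\ref{Moves}) says that each matrix coefficient is $1$ if the labels orient the curves, and $0$ otherwise.

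Stack these pictures. A curve is present at position $i$ between the factors of indices $i-1$ and $i$ exactly when $\alpha_i = 0$. A curve passes between positions $i$ and $i+1$ exactly when $c_i = 1$, and it does so once. Thus the curves of the composite follow the shaded intervals, and they are the strands. An orientation of them is determined by the labels at their ends, and the lemma follows. $\Box$

\begin{prop} \label{FMult}
If $\lambda$ has core $\kappa$ and $\nu$ has core $\chi$, then $[F^c L(\lambda) : L(\nu)] = b(\lambda, \nu)$.
\end{prop}

\meno {\it Proof.\/}
We may assume that the pair is admissible. Let $G$ be the monomial obtained from $F^c$ by replacing each $F_i^{(2)}$ by $F_i^2$. It is the direct sum of $u$ copies of $F^c$, where $u$ is a power of~2. Its adjoint $G^*$ is a product of functors $E_i$. Therefore
\begin{equation*}
   u \, [F^c L(\lambda) : L(\nu)] = \dim \Hom \bigl( G^* P(\nu), L(\lambda) \bigr),
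\end{equation*}
which is the multiplicity of $P(\lambda)$ as a summand of $G^* P(\nu)$.

On classes of Kac modules, $u^{-1} G^*$ is the transpose of $F^c$. Attach the cups and rays of $\nu$ to the strands. By Proposition~\ref{Known}(ii) and Lemma~\ref{Kac}, the coefficient of $[K(\xi)]$ in $u^{-1} [G^* P(\nu)]$ is the number of orientations of this picture in which all rays point up and the upper row reads $\xi$.

A curve containing two rays has no such orientation. A closed curve has two. A curve with two upper ends labels them $\vee, \wedge$ or $\wedge, \vee$, and a curve with one upper end labels it $\wedge$. Suppose that no curve contains two rays. By planarity, the curves meeting the upper row form the cups and rays of a unique weight $\eta$ of core $\kappa$. By Proposition~\ref{Known}(ii) again, $u^{-1} [G^* P(\nu)] = 2^\ell [P(\eta)]$, where $\ell$ is the number of closed curves. The classes of the indecomposable projectives are independent, so the result follows. $\Box$

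\begin{cor} \label{NoLower}
Suppose that $(\kappa, \chi)$ is admissible and has no lower arcs. If every upper arc reads $\vee, \wedge$ in $\lambda$, then $F^c L(\lambda) \simeq L(\nu)$ for the unique $\nu \prec \lambda$ of core $\chi$. Otherwise $F^c L(\lambda) = 0$.
\end{cor}

\meno {\it Proof.\/}
Attaching the strands to the cups and rays of any $\nu$ creates no closed curves and joins no rays. It merely inserts the upper arcs as additional cups. The result is the system of cups and rays of the row obtained from $\nu$ by inserting a pair $\vee, \wedge$ for each upper arc. Thus $b(\lambda, \nu)$ is $1$ if $\nu \prec \lambda$, and $0$ otherwise. $\Box$

\section{The Casimir operator} \label{Cas}

We begin with the functor responsible for a single lower arc. Fix $a < b$ and a block whose core has $\times$ at $a$ and $\circ$ at $a+1, \ldots, b$. Set
\begin{equation*}
   \Theta := F_{b-1} \cdots F_{a+1} F_a.
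\end{equation*}
For $\xi$ in this block, let $\xi^+$ be obtained by changing the label at $a$ to $\vee$ and the label at $b$ to $\wedge$.

\begin{lemma} \label{Theta}
Let $M$ be a module in this block.
\begin{enumerate}
\item[(i)] $\Theta P(\xi) \simeq P(\xi^+)$.

\item[(ii)] If the socle of $M$ is $L(\xi)$, then the socle of $\Theta M$ is $L(\xi^+)$. The same holds for heads.

\item[(iii)] For $a \le i < b$, the operators $x - i$ belonging to the factors $F_i$ all act on $\Theta M$ as the same operator $y$.

\item[(iv)] If $M$ is irreducible, then $y \ne 0$ and $y^2 = 0$.
\end{enumerate}
\end{lemma}

\meno {\it Proof.\/}
By~(\ref{Moves}), $\Theta$ acts on classes of Kac modules by labelling $a$ and $b$ with $\vee, \wedge$ and with $\wedge, \vee$, and adding the results. The cups of $\xi^+$ are those of $\xi$ together with $[a, b]$. So Proposition~\ref{Known}(ii) gives~(i).

Let $\Theta^*$ be the two-sided adjoint of $\Theta$, and let $\nu$ be in the target block. By~(i),
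\begin{equation*}
   [\Theta^* L(\nu) : L(\xi)] = \dim \Hom \bigl( P(\xi^+), L(\nu) \bigr).
\end{equation*}
Thus $\Theta^* L(\nu)$ is $L(\xi)$ if $\nu = \xi^+$, and is zero if $\nu$ is not of this form. Part~(ii) follows by adjunction.

For~(iii), consider consecutive factors $F_{i+1} F_i$. They act on a block with $\circ$ at $i+1$, and $F_{i+1}$ kills that block. So the corresponding $\phi_l$ is zero, and Lemma~\ref{Phi}(i) gives $(1 - d_l)(1 + d_l) = 0$. The eigenvalue of $d_l$ is $1$, so $1 + d_l$ is invertible and $d_l = 1$, as required.

For~(iv), first consider $F_a M$. By the case $b = a+1$ of~(ii) its socle is irreducible, and by Proposition~\ref{FMult} the socle has composition multiplicity~2. Hence $\dim \End(F_a M) \le 2$, and the nilpotent operator $x - a$ has square zero.

Suppose that $x = a$ on $F_a M$. Then on $F_a^2 M$ we would have $x_2 = s_1 x_1 s_1 + s_1 = a + s_1$, whose eigenvalues are $a \pm 1$ rather than $a$. This is impossible, because $F_a^2 M \ne 0$ by Corollary~\ref{NoLower}. Thus $x - a \ne 0$. The remaining factors of $\Theta$ have no arcs, so by the same corollary they kill no irreducible module. Being exact, they are faithful, and $y \ne 0$. $\Box$

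\medbreak
Now return to an admissible pair $(\kappa, \chi)$. List its lower arcs from left to right as $[a_j + \oh, b_j + \oh]$, for $1 \le j \le k$. Set $\Theta_j := F_{b_j - 1} \cdots F_{a_j}$.

\begin{prop} \label{Jordan}
Let $\lambda$ have core $\kappa$, and set $X := F^c L(\lambda)$. Then $X \ne 0$ if and only if there is a weight $\nu \prec \lambda$ of core $\chi$. In this case:
\begin{enumerate}
\item[(i)] $X \simeq \Theta_k \cdots \Theta_1 L(\xi)$, where $\xi$ is obtained from $\nu$ by placing $\times$ at each $a_j$ and $\circ$ at each $b_j$.

\item[(ii)] The socle and head of $X$ are $L(\nu)$, and $[X : L(\nu)] = 2^k$.

\item[(iii)] $X$ has commuting endomorphisms $y_1, \ldots, y_k$ with $y_j^2 = 0$ and $y_1 \cdots y_k \ne 0$, such that the nilpotent part of $\Omega$ is
\begin{equation*}
   2 \sum_{j=1}^k (b_j - a_j) y_j.
\end{equation*}
\end{enumerate}
\end{prop}

\meno {\it Proof.\/}
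Along the $j^{\rm th}$ lower arc we have
\begin{equation*}
   \alpha_{a_j} = 1, \qquad
   c_i = 1 \mbox{ for } a_j \le i < b_j, \qquad
   c_{b_j} = 0,
\end{equation*}
and the upper vertices $a_j + 1, \ldots, b_j$ are labelled $\circ$. Thus $\Theta_j$ is a consecutive product of factors of $F^c$. Since $c_{b_j} = 0$, all factors applied after it have indices greater than $b_j$. By Lemma~\ref{Phi}(ii), they commute with it. (For the factors $F_i^{(2)}$, use Lemma~\ref{Phi}(iii) and the Krull-Schmidt theorem.) Hence
\begin{equation*}
   X \simeq \Theta_k \cdots \Theta_1 F^{c^0} L(\lambda),
\end{equation*}
where $c^0$ is obtained from $c$ by setting $c_i = 0$ for $a_j \le i < b_j$.

The pair belonging to $c^0$ is admissible. Its lower core has $\times$ at $a_j$ and $\circ$ at $a_j + 1, \ldots, b_j$, and agrees with $\chi$ elsewhere. Its strands are those of $c$ with the lower arcs deleted. So Corollary~\ref{NoLower} shows that $F^{c^0} L(\lambda)$ is $L(\xi)$ if $\nu$ exists, and zero otherwise. Lemma~\ref{Theta}(ii) now gives the criterion for $X \ne 0$, the socle, and the head. Each lower arc forms a closed curve with a cup of $\nu$, and there are no other closed curves. Hence $b(\lambda, \nu) = 2^k$, completing~(i) and~(ii).

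Let $y_j$ be the operator of Lemma~\ref{Theta}(iii) belonging to $\Theta_j$. The $y_j$ commute. Since $\Omega$ is a scalar on $L(\xi)$, its nilpotent part on $X$ is given by~(\ref{Hecke}) as stated. By Lemma~\ref{Phi}(ii) we may reorder the $\Theta_j$ without changing the $y_j$. Applying $\Theta_j$ first, we obtain $y_j^2 = 0$ from Lemma~\ref{Theta}(iv).

Finally, suppose by induction that $\psi := y_1 \cdots y_{j-1}$ is non-zero on $M := \Theta_{j-1} \cdots \Theta_1 L(\xi)$. Choose an irreducible submodule $L$ of $\psi M$. By exactness, the image of $\psi$ on $\Theta_j M$ contains $\Theta_j L$. By Lemma~\ref{Theta}(iv), $y_j$ is non-zero on $\Theta_j L$. Therefore $y_j \psi \ne 0$. $\Box$

\section{Proofs} \label{Proofs}

We return to the notation of Section~\ref{MRs}, and write $\kappa$ for the core of $\lambda$.

\meno {\it Proof of Theorems~\ref{Decomp} and~\ref{Mult}.\/}
Fix the core $\kappa'$ of a $\g'$-weight, and take $p$, $N$, and $X$ as in Proposition~\ref{Transfer}. Compare the pairs $(\kappa, \kappa')$ and $(\kappa, \kappa'_p)$. Their integers $\alpha_i$ and $c_i$ agree for $i < p$. For the second pair, $\alpha_p = 1$, $c_p = 0$, and all later values vanish.

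Thus one pair is admissible if and only if the other is. In that case they have the same arcs, and they differ only in through strands far to the right. For any fixed $\nu$ of core $\kappa'$ and all large $p$, these strands join $\wedge$ to $\wedge$ and lie beyond all cups. Hence
\begin{equation} \label{Far}
   (p, \nu) \prec \lambda \iff \nu \prec \lambda, \qquad
   b \bigl( \lambda, (p, \nu) \bigr) = b(\lambda, \nu).
\end{equation}

Let $c$ be the sequence belonging to $(\kappa, \kappa'_p)$. By Proposition~\ref{Ordered}, $X = 0$ if some $c_i$ is negative, and $X \simeq F^c L(\lambda)$ otherwise. Theorem~\ref{Mult} now follows from Propositions~\ref{Transfer} and~\ref{FMult}, together with~(\ref{Tops}) and~(\ref{Far}).

By Lemma~\ref{Kac} and Proposition~\ref{Jordan}, $X \ne 0$ exactly when there is a weight $\mu \prec \lambda$ of core $\kappa'$. This gives the direct sum decomposition, with $R := R(\lambda, \mu) \simeq X_{(p)}$. By Proposition~\ref{Transfer}(iii), the socle and head of $R$ are $L'(\mu)$, and $[R : L'(\mu)] = 2^k$. A module with isomorphic irreducible socle and head is irreducible exactly when this multiplicity is~1. This proves~(i).

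An endomorphism of $X$ is determined by its restriction to $X_{(p)}$, which generates $X$. The $2^k$ square-free monomials in the $y_j$ are linearly independent, because $y_j^2 = 0$ and $y_1 \cdots y_k \ne 0$. On the other hand, $R$ has irreducible head, so $\dim \End_{\g'} R \le [R : L'(\mu)] = 2^k$. This proves~(ii).

By Propositions~\ref{Transfer}(iv) and~\ref{Jordan}(iii), $\Omega' - \omega$ acts on $R$ as $2 \sum_j (b_j - a_j) y_j$. Hence $(\Omega' - \omega)^{k+1} = 0$, and
\begin{equation*}
   (\Omega' - \omega)^k = 2^k \, k! \prod_{j=1}^k (b_j - a_j) \, y_1 \cdots y_k \ne 0.
\end{equation*}
This proves~(iii).

For~(iv), suppose first that $R$ is injective. Then $R \simeq P'(\mu)$, and~(\ref{PL}) shows that $\mu$ has $k$ cups. Conversely, suppose that $\mu$ has $k$ cups. Then the weight $\xi$ of Proposition~\ref{Jordan}(i) is typical, so $X \simeq P(p, \mu)$ by Lemma~\ref{Theta}(i). By Proposition~\ref{Known}(ii) and~(\ref{Tops}), $[R] = [P'(\mu)]$. Since $R$ is a quotient of $P'(\mu)$, the two are isomorphic. $\Box$

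\meno {\it Proof of Corollary~\ref{Char}.\/}
The element $e_{11}$ acts on each composition factor $L'(\nu)$ of $L(\lambda)$ by $|\lambda| - |\nu|$. Apply Theorem~\ref{Mult} and induct on $m$. $\Box$

\medbreak
The remaining two theorems require some combinatorics.

\begin{lemma} \label{Pieces}
Suppose that $\mu \prec \lambda$.
\begin{enumerate}
\item[(i)] If $\alpha_i = 1$, then $\lambda$ has an $A$-piece contained in $(-\infty, i]$.
\item[(ii)] If $c_i = 0$, then $\lambda$ has an $A$-piece contained in $[i+1, \infty)$.
\end{enumerate}
\end{lemma}

\meno {\it Proof.\/}
Suppose that $c_h = 0$, and let $j > h$ be minimal such that $\alpha_j = 1$. Such a $j$ exists, because $\alpha_j = 1$ for $j \gg 0$. We claim that $[h+1, j]$ contains an $A$-piece. Taking $h \ll 0$ then gives~(i), and taking $h = i$ gives~(ii).

Either $j - 1 = h$ or $\alpha_{j-1} \le 0$, so $c_{j-1} \le 1$. If $c_{j-1} = 0$, then the vertex $j$ is an $\times$. If $c_{j-1} = 1$, then $j$ is the right end of a strand. The interval $[h + \oh, h + 1]$ is unshaded, so the left end of this strand is at least $h + 1$. It cannot be a lower vertex $l + \oh$, because that would give $\alpha_l = 1$ with $h < l < j$. Hence the strand is an upper arc, and so it is a cup of $\lambda$. $\Box$

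\medbreak
Call an $A$-piece {\em minimal\/} if it is an $\times$, or a cup enclosing only vertices labelled $\circ$. Every $A$-piece contains a minimal one. Given a minimal $A$-piece $S = [u, w]$ of $\lambda$, define
\begin{equation} \label{Remove}
   c_i^S := \begin{cases}
   0 & \mbox{for } i < u, \\
   1 & \mbox{for } u \le i < w, \\
   1 - \kappa(i+1) & \mbox{for } i \ge w.
   \end{cases}
\end{equation}
By~(\ref{Heights}), this sequence belongs to an admissible pair with $\alpha_i = 1$ for $i \ge w$. Its only arc is $S$, if $S$ is a cup, and it has no arcs otherwise. It therefore defines a $\g'$-weight $\lambda^S \prec \lambda$. The diagram of $\lambda^S$ is obtained from that of $\lambda$ by {\em removing\/} $S$. That is, an $\times$ is deleted, or a cup enclosing $j$ vertices is replaced, together with them, by $j + 1$ vertices labelled $\circ$.

\meno {\it Proof of Theorem~\ref{SS}.\/}
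By Theorem~\ref{Decomp}, each of~(i) and~(ii) holds if and only if no $\mu \prec \lambda$ has a lower arc.

If $[a + \oh, b + \oh]$ is a lower arc, then $\alpha_a = 1$, $c_b = 0$, and the upper vertex $a + 1$ is a $\circ$. By Lemma~\ref{Pieces}, this $\circ$ is flanked.

Conversely, suppose that the $\circ$ at $z$ is flanked. Choose minimal $A$-pieces $S$ to its left and $S'$ to its right. Set
\begin{equation*}
   c_i := c_i^S \mbox{ for } i < z - 1, \qquad
   c_{z-1} := 1, \qquad
   c_i := c_i^{S'} \mbox{ for } i \ge z.
\end{equation*}
Then $\alpha_{z-1} = 1$, $\alpha_z = 0$, and $c_z = 0$. The pair is admissible, $[z - \oh, z + \oh]$ is a lower arc, and the upper arcs are the cups among $S$ and $S'$. Thus we obtain a lower row $\mu \prec \lambda$ with a lower arc. It arises from $\lambda$ by removing $S$ and $S'$ and replacing the $\circ$ by $\vee, \wedge$. This decreases $|A|$ by one and preserves $|B|$, so $\mu$ is a $\g'$-weight. $\Box$

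\begin{lemma} \label{Inherit}
Suppose that $\mu \prec \lambda$ and $k(\lambda, \mu) = 0$. If $\mu$ has a flanked $B$-piece, then so does $\lambda$.
\end{lemma}

\meno {\it Proof.\/}
The sequence of free labels of $\lambda$ is obtained from that of $\mu$ by inserting adjacent pairs $\vee, \wedge$. Hence the through strands lift each cup of $\mu$ to a cup of $\lambda$.

Let $Z$ be a $B$-piece of $\mu$, with $A$-pieces $S$ to its left and $S'$ to its right. Let $w = i + \oh$ be the right end of $S$, and let $w' = i' + \oh$ be the left end of $S'$.

We first find an $A$-piece of $\lambda$ to the left of $w$. If $S$ is a cup and the strand at $w$ runs to the left, take the lift of $S$. Otherwise $w$ is either an $\times$ or the left end of a strand. In both cases $\alpha_i = 1$, and Lemma~\ref{Pieces}(i) applies.

Similarly, we find an $A$-piece of $\lambda$ to the right of $w'$. If $S'$ is a cup and the strand at $w'$ runs to the right, take the lift of $S'$. Otherwise $c_{i'} = 0$, and Lemma~\ref{Pieces}(ii) applies.

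It remains to find a $B$-piece of $\lambda$ strictly between $w$ and $w'$. If $Z$ is a cup, take its lift. Strands pass only over vertices labelled $\circ$, so the strands at the ends of $Z$ cannot reach $w$ or $w'$.

If $Z$ is a $\circ$ at $l + \oh$, then $(\alpha_l, c_l)$ is $(-1, 0)$, $(1, 2)$, or $(0, 1)$. In the first case the upper vertex $l$ is a $\circ$, and in the second $l + 1$ is. In the third case $[l, l+1]$ is shaded. So either one of $l$ and $l+1$ is a $\circ$, or $[l, l+1]$ is an upper arc, and hence a cup of $\lambda$. Since $w < l$ and $l + 1 < w'$, the proof is complete. $\Box$

\meno {\it Proof of Theorem~\ref{GT}.\/}
Clearly~(i) implies~(ii). We prove the other implications by induction on $m$. For $m = 0$ there are no $A$-pieces, and all statements hold by the classical theory for $\gl(n)$.

Assume~(iii). By Theorems~\ref{Decomp} and~\ref{SS}, $L(\lambda)|_{\g'}$ is the direct sum of the $L'(\mu)$ with $\mu \prec \lambda$, and these have distinct central characters. By Lemma~\ref{Inherit}, each such $\mu$ satisfies~(iii). Induction gives~(i) and the indexing of the basis.

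Now suppose that~(iii) fails, and let $Z$ be a flanked $B$-piece. If $Z$ is a $\circ$, then~(ii) fails by Theorem~\ref{SS}. If $Z$ is a cup, choose a minimal $A$-piece $S$ contained in $Z$, and consider the weight $\lambda^S$ given by~(\ref{Remove}). Removing $S$ does not affect the flanking pieces. It leaves $Z$ as a cup if $S \ne Z$, and it leaves at least one $\circ$ in its place if $S = Z$. Thus $\lambda^S$ has a flanked $B$-piece.

By induction, the Casimir operator of some $\g^j$ with $j > 1$ is not semisimple on $L'(\lambda^S)$. By Theorem~\ref{Decomp}, this module is contained in $L(\lambda)$. Hence~(ii) fails. $\Box$

\begin{thebibliography}{KOSS15}

\bibitem[Br03]{Br03} J.~Brundan, {\em Kazhdan-Lusztig polynomials and character formulae for the Lie superalgebra $\gl(m|n)$}, J. Amer. Math. Soc. {\bf 16} (2003), 185--231.

\bibitem[BK99]{BK99} J.~Brundan and A.~Kleshchev, {\em Modular Littlewood-Richardson coefficients}, Math. Z. {\bf 232} (1999), 287--320.

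\bibitem[BS10]{BS10} J.~Brundan and C.~Stroppel, {\em Highest weight categories arising from Khovanov's diagram algebra II: Koszulity}, Transform. Groups {\bf 15} (2010), 1--45.

\bibitem[BS12]{BS12} J.~Brundan and C.~Stroppel, {\em Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. {\bf 14} (2012), 373--419.

\bibitem[Ch21]{Ch21} K.~Y.~Chan, {\em Homological branching law for $(GL_{n+1}(F), GL_n(F))$: projectivity and indecomposability}, Invent. Math. {\bf 225} (2021), 299--345.

\bibitem[CR08]{CR08} J.~Chuang and R.~Rouquier, {\em Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. {\bf 167} (2008), 245--298.

\bibitem[CPT15]{CPT15} S.~Clark, Y.-N.~Peng, and S.~K.~Thamrongpairoj, {\em Super tableaux and a branching rule for the general linear Lie superalgebra}, Linear Multilinear Algebra {\bf 63} (2015).

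\bibitem[CG14]{CG14} C.~H.~Conley and D.~Grantcharov, {\em Quantization and injective submodules of differential operator modules}, arXiv:1412.8071.

\bibitem[FG98]{FG98} S.~Fomin and C.~Greene, {\em Noncommutative Schur functions and their applications}, Discrete Math. {\bf 193} (1998), 179--200.

\bibitem[FSZ21]{FSZ21} V.~Futorny, V.~Serganova, and J.~Zhang, {\em Gelfand-Tsetlin modules for $\gl(m|n)$}, Math. Res. Lett. {\bf 28} (2021).

\bibitem[GBH89]{GBH89} M.~D.~Gould, A.~J.~Bracken, and J.~W.~B.~Hughes, {\em Branching rules for typical and atypical representations of $\gl(n|1)$}, J. Phys. A {\bf 22} (1989).

\bibitem[GZ24]{GZ24} M.~D.~Gould and Y.~Zhang, {\em Unitary branching rules for the general linear Lie superalgebra}, preprint, 2024.

\bibitem[Ka82]{Ka82} S.-I.~Kato, {\em Irreducibility of principal series representations for Hecke algebras of affine type}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 28} (1982), 929--943.

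\bibitem[KOSS15]{KOSS15} T.~Kobayashi, B.~{\O}rsted, P.~Somberg, and V.~Sou\v{c}ek, {\em Branching laws for Verma modules and applications in parabolic geometry.~I}, Adv. Math. {\bf 285} (2015), 1796--1852.

\bibitem[Mo11]{Mo11} A.~I.~Molev, {\em Combinatorial bases for covariant representations of the Lie superalgebra $\gl_{m|n}$}, Bull. Inst. Math. Acad. Sin. (N.S.) {\bf 6} (2011), 415--462.

\bibitem[Pa89]{Pa89} T.~D.~Palev, {\em Essentially typical representations of the Lie superalgebras $\gl(n/m)$ in a Gelfand-Zetlin basis}, Funct. Anal. Appl. {\bf 23} (1989), 141--142.

\bibitem[Se96]{Se96} V.~Serganova, {\em Kazhdan-Lusztig polynomials and character formula for the Lie superalgebra $\gl(m|n)$}, Selecta Math. (N.S.) {\bf 2} (1996), 607--651.

\bibitem[SV10]{SV10} N.~I.~Stoilova and J.~Van der Jeugt, {\em Gel'fand-Zetlin basis and Clebsch-Gordan coefficients for covariant representations of the Lie superalgebra $\gl(m|n)$}, J. Math. Phys. {\bf 51} (2010), 093523.

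\bibitem[SZ07]{SZ07} Y.~Su and R.~B.~Zhang, {\em Character and dimension formulae for general linear superalgebra}, Adv. Math. {\bf 211} (2007), 1--33.

\end{thebibliography}

\end{document}
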